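\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\rcover}{\textsc{RegularCover}}

\title{Testing Regular Graph Covers by Listing Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ \emph{regularly covers} a graph $H$ if $H$ is a quotient of $G$ by a semiregular group of
automorphisms. Fiala, Klav\'ik, Kratochv\'il and Nedela proved that for planar $G$ this can be
decided in time $\calO^*(2^{e(H)/2})$, where $e(H)$ is the number of edges of $H$. They derived it from
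a meta-algorithm for graph classes with three properties.

We give a short proof based on counting. Up to conjugacy, a planar graph $G$ has only
$\calO^*(2^{v(H)/2})$ semiregular groups of the required order, where $v(H)$ is the number of vertices
of $H$. A simple recursion lists them, and we try each one. With one more counting lemma, the same
algorithm proves the general theorem without its third assumption.
\end{abstract}

\noindent{\bf Key words.} regular graph covers, planar graphs, FPT algorithm, semiregular groups,
graph isomorphism

\section{Introduction}

A \emph{covering projection} maps a large graph onto a small one so that the two look alike around
every vertex. Many coverings come from symmetry. A group of automorphisms of $G$ is
\emph{semiregular} if only its identity fixes a vertex. Identifying each orbit of such a group gives a
\emph{quotient} $H$, and we say that $G$ \emph{regularly covers} $H$. For example, Cayley graphs
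regularly cover one-vertex graphs, and a covering given by the trivial group is an isomorphism.

\subsection{Regular Covering Testing}

We consider the following problem.

\begin{center}
\fbox{\begin{tabular}{rl}
{\bf Problem:}&\rcover\\
{\bf Input:}&Two connected graphs $G$, $H$.\\
{\bf Output:}&Is $H$ isomorphic to a quotient of $G$?
\end{tabular}}
\end{center}

Fiala, Klav\'ik, Kratochv\'il and Nedela~\cite{conf,source} solved it for planar $G$ in time
$\calO^*(2^{e(H)/2})$, where $\calO^*$ hides factors polynomial in the size of the input. By contrast,
testing general coverings is NP-complete for planar $G$ already when $H=K_4$~\cite{bilka}. We reprove
their result~\cite[Theorem 1.1]{source} with a bound in terms of vertices. Note that $v(H)\le e(H)+1$.

\begin{theorem}\label{thm:planar}
For planar $G$, the problem \rcover\ is solvable in time $\calO^*(2^{v(H)/2})$, and hence in time
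$\calO^*(2^{e(H)/2})$. Both graphs may have loops, parallel edges and half-edges.
\end{theorem}

\subsection{The Meta-algorithm}

In~\cite[Theorem 1.3]{source}, the bound $\calO^*(2^{e(H)/2})$ is obtained for $G$ from any class
$\calC$ with three properties.
\begin{itemize}
\item[(P1)] Taking a subgraph, or replacing a component attached to a 2-cut by an edge, leads out of
neither $\calC$ nor the class of its quotients.
\item[(P2)] The semiregular subgroups of $\Aut(S)$ can be listed in polynomial time for 3-connected
$S\in\calC$.
\item[(P3)] Isomorphism with a list of allowed images for each vertex can be tested in polynomial
time for 3-connected edge-colored quotients of graphs in $\calC$.
\end{itemize}
Our proof does not need the last one.

\begin{theorem}\label{thm:meta}
Let $\calC$ satisfy (P1) and (P2). For $G\in\calC$ and $H$ without half-edges, the problem \rcover\
is solvable in time $\calO^*(2^{e(H)/2})$. If $G$ has no parallel edges, then $H$ may also have
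half-edges.
\end{theorem}

Inputs with half-edges are treated in~\cite[Section 7]{source} as an extension of the
meta-algorithm. For general classes, Theorem~\ref{thm:meta} leaves out one case of this extension:
half-edges in $H$ together with parallel edges in $G$. We return to it in
Section~\ref{sec:conclusions}.

\subsection{Related Work}

\heading{The Original Proof.}
The algorithm of~\cite{source} reduces $G$ to a primitive graph and asks whether a quotient of that
graph can be expanded to $H$. To answer this, it reduces the quotient, guesses the position of its
core in $H$, and reduces $H$ as well. The last reduction is a dynamic program with lists over a
catalog of atoms, using list isomorphism and perfect matchings. Correctness rests on the structure
theory of the companion paper~\cite{reduction}. The authors remark that a simpler algorithm might
exist; we know of no other proof.

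\heading{Counting Instead of Matching.}
We never decompose $H$ or any quotient. The number of candidate groups is already within the time
bound, so we list them all. The reason is that after the action on a central part of $G$ is fixed,
the only remaining freedom is in choosing involutions of two-terminal subgraphs. In a planar graph,
each doubling of the number of choices uses up four vertices of these subgraphs, which become two
vertices of $H$.

\heading{Borrowed Ideas.}
Studying symmetries through 3-connected components goes back to Babai~\cite{babai}, and for coverings
to Negami~\cite{negami}. Our Lemma~\ref{lem:glue} is a version, for conjugacy classes, of the
expansion theorem of~\cite{reduction}; its proof is the usual construction of an induced action. That
paper also bounds the number of half-quotients of a single dipole and of a single planar atom.
In~\cite[Corollary 1.5]{source}, all quotients are listed with polynomial delay, but their number is
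not bounded. Such a global bound is what we add. The proof of Lemma~\ref{lem:sylow} explores a graph
along a chain of stabilizers, as Luks does in~\cite{luks}. No result
of~\cite{conf,source,reduction} is used below.

\heading{Outline.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:structure} describes semiregular groups
up to conjugacy, and Section~\ref{sec:algorithm} turns this into the algorithm. We prove
Theorem~\ref{thm:planar} in Section~\ref{sec:planar} and Theorem~\ref{thm:meta} in
Section~\ref{sec:meta}.

\section{Definitions and Preliminaries}\label{sec:prelim}

A graph has vertices and \emph{darts}, each dart attached to one vertex. Some darts are paired into
edges, possibly loops or parallel edges. The unpaired darts are \emph{half-edges}. We write $v(G)$
for the number of vertices and $e(G)$ for half the number of darts. Blocks, cuts, connectivity and
topological minors refer to the underlying simple graph.

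\heading{Automorphisms and Quotients.}
Let $\mu(x,y)$ be the number of edges between $x$ and $y$, and let $\sigma(x)$ be the number of
half-edges at $x$. By an \emph{isomorphism} we mean a bijection of vertices preserving $\mu$ and
$\sigma$. Thus $\Aut(G)$ is a group of permutations of vertices. Let $\Gamma\le\Aut(G)$ be
semiregular, and extend its action to the darts so that attachment and pairing are preserved. The
orbits of vertices and darts form a \emph{quotient of $G$ by $\Gamma$}. It has $v(G)/|\Gamma|$
vertices and $e(G)/|\Gamma|$ edges. The choice of the extension matters very little.

\begin{lemma}\label{lem:quotient}
In every quotient by $\Gamma$, the orbit $[x]$ has degree $\deg x$, and distinct orbits $[x]$, $[y]$
are joined by $\sum_{g\in\Gamma}\mu(x,gy)$ edges. The numbers of half-edges at different orbits can be
chosen independently. The possible values at $[x]$ are
\[
\sigma(x)+\sum_g s_g,\qquad\text{where } 0\le s_g\le\mu(x,gx)\text{ and }s_g\equiv\mu(x,gx)\pmod 2,
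\]
and $g$ runs over the involutions of $\Gamma$.
\end{lemma}

\begin{proof}
The darts at $[x]$ correspond bijectively to the darts at $x$, which gives the first sentence. A dart
at $x$ becomes a half-edge if and only if it already is one, or its edge is reversed by some
$g\in\Gamma$. In the latter case $g$ is an involution and the edge joins $x$ and $gx$.

An extension to the darts is obtained by taking one bundle of parallel edges from each orbit of
bundles and choosing the action of its stabilizer on it. The bundle between $x$ and $gx$ has
stabilizer $\{1,g\}$, and $g$ may reverse $s_g$ of its edges and exchange the others in pairs. With
one $x$ fixed in each vertex orbit, these bundles lie in different orbits, so the choices are
independent.
\end{proof}

In particular, conjugate groups have the same quotients. Let $Q_\Gamma$ be the quotient with the
fewest half-edges. We can decide whether $H$ is a quotient by $\Gamma$ with a single test.
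\begin{itemize}
\item \emph{The plain test.} If $H$ has no half-edges or $G$ has no parallel edges, test whether
$Q_\Gamma\cong H$.
\item \emph{The list test.} Otherwise, look for an isomorphism between the underlying simple graphs
of $Q_\Gamma$ and $H$ that preserves edge multiplicities. It must send each $[x]$ to a vertex of
degree $\deg x$ whose number of half-edges is allowed by Lemma~\ref{lem:quotient}.
\end{itemize}

\section{Frames, Networks and Flips}\label{sec:structure}

\subsection{Frames and Networks}

Let $X$ be a non-empty set of vertices of a connected graph $A$. Its \emph{torso} is the simple graph
on $X$ in which two vertices are adjacent if $A$ has a path between them with no inner vertex in $X$.
We call $X$ a \emph{frame} if every component of $A-X$ has at most two neighbors in $X$, and the torso
is $K_1$, $K_2$, a cycle, or 3-connected. A frame of a block of $A$ is also a frame of $A$, with the
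same torso. We use the classical decomposition into 3-connected components in the following form.

\begin{theorem}[Tutte~\cite{tutte}, Hopcroft and Tarjan~\cite{ht}]\label{thm:tutte}
A 2-connected simple graph has a tree-decomposition, invariant under all automorphisms and computable
in polynomial time, in which every bag is a frame and adjacent bags intersect in a 2-cut.
\end{theorem}

A \emph{network} is a connected graph $A$ with two \emph{terminals} $u$, $v$, carrying no loops or
half-edges, such that every component of $A-u-v$ is adjacent to both terminals. The other vertices
are \emph{inner}, and $n(A)$ is their number. For a network, $\Aut(A)$ consists of the automorphisms
preserving $\{u,v\}$. A component of $A-u-v$, together with the terminals and the edges joining it to
them, is a network called a \emph{branch}. For a branch $B$, let $B^+$ be $B$ with the edge $uv$ added.

A frame $X$ with torso $S$ cuts a graph $A$ into \emph{pieces} $A_p$, one for each vertex or edge $p$
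of $S$. The piece $A_p$ consists of the one or two vertices of $p$ and all components of $A-X$ whose
neighborhood is exactly $p$, with their attaching edges. If $p$ is a vertex, we add its loops and
half-edges. If $p$ is an edge, we add all edges between its ends, and $A_p$ is a network. The pieces
partition the darts of $A$ and the vertices outside $X$.

\begin{lemma}\label{lem:frame}
The following can be found in polynomial time.
\begin{itemize}
\item[(a)] For a connected graph $G$, a frame invariant under $\Aut(G)$. If it has two vertices, it is
a block or a 2-cut of a block.
\item[(b)] For a branch $B$, a frame $X$ of $B^+$ invariant under $\Aut(B)$, with $u,v\in X$ and
$|X|\ge3$. The piece of $uv$ is just the added edge.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All leaves of the block-tree are blocks, so its center is a single node. If this is an
articulation or a block with at most two vertices, take it. Otherwise apply Theorem~\ref{thm:tutte}
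to the central block. Take the central bag, or the intersection of the two central bags.

(b) The block $D$ of $B^+$ containing $uv$ is 2-connected. Since $B-u-v$ is connected, $\{u,v\}$ is
not a 2-cut of $D$, so it is not the intersection of two adjacent bags. Hence exactly one bag $X$
contains both $u$ and $v$, and $X\ne\{u,v\}$. Being unique, $X$ is invariant. The connected graph
$B-u-v$ meets $X$, so no component of $B^+-X$ has neighborhood $\{u,v\}$.
\end{proof}

\subsection{Extending an Action from a Frame}

A \emph{flip} of a network $A$ is a fixed-point-free involution in $\Aut(A)$ that exchanges the
terminals. A set of flips is \emph{complete} if it meets every $\Aut(A)$-conjugacy class of flips.
Conjugating a flip $\tau$ by $\pi$ and by $\pi\tau$ gives the same result, so the conjugating
automorphism can always be chosen to fix both terminals.

A permutation $g$ of a frame is \emph{extendable} if it is the restriction of an automorphism of $A$.
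Equivalently, $g\in\Aut(S)$ and for each piece there is an isomorphism $A_p\to A_{gp}$ agreeing with
$g$ on $p$.

\begin{lemma}\label{lem:glue}
Let $X$ be a frame of $A$ with torso $S$, and let $\Delta$ be a semiregular group of extendable
permutations of $X$. Let $p_1,\dots,p_r$ represent the $\Delta$-orbits of those edges of $S$ that have
non-trivial stabilizers, and let $L_i$ be a complete set of flips of $A_{p_i}$.

For each $(\tau_1,\dots,\tau_r)\in L_1\times\dots\times L_r$, we can construct a semiregular subgroup
of $\Aut(A)$ that preserves $X$ and induces $\Delta$ on it. Every such subgroup is conjugate to a
constructed one by an automorphism fixing $X$ pointwise.
\end{lemma}

\begin{proof}
Choose a representative $p$ of each orbit of vertices and edges of $S$, including $p_1,\dots,p_r$. By
semiregularity, the stabilizer $\Delta_p$ is trivial unless $p=p_i$. In that case it has order two and
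exchanges the ends of $p$, and we let it act on $A_p$ through $\tau_i$.

For $g\in\Delta$, choose isomorphisms $\varphi_g:A_p\to A_{gp}$ agreeing with $g$ on $p$, so that
$\varphi_1$ is the identity and $\varphi_{gh}=\varphi_g h$ for $h\in\Delta_p$. This means choosing one
isomorphism for each coset of $\Delta_p$. Let $f\in\Delta$ act on $A_{gp}$ as
$\varphi_{fg}\varphi_g^{-1}$. This depends only on the coset of $g$, and it defines an action on $A$
extending the one on $X$. If $f$ fixes a vertex of $A_{gp}$ outside $X$, then $g^{-1}fg$ lies in
$\Delta_p$ and fixes a vertex of $A_p$, so $f=1$. Thus the action is semiregular.

Conversely, let $\Gamma$ be a semiregular group inducing $\Delta$. Each $g\in\Delta$ has a unique
extension $\hat g\in\Gamma$, and the stabilizer of $p_i$ induces a flip of $A_{p_i}$. After
conjugating $\Gamma$ by automorphisms that move only inner vertices of the $A_{p_i}$, this flip is some
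$\tau_i\in L_i$. Now $\hat g\varphi_g^{-1}$ is an automorphism of $A_{gp}$ that fixes $gp$ pointwise
and depends only on the coset of $g$. Together these maps form $\pi\in\Aut(A)$, and $\pi f=\hat f\pi$
for all $f\in\Delta$.
\end{proof}

\subsection{Parallel Branches}

Two different branches of a network are \emph{mirror images} if some isomorphism between them
exchanges the terminals. Fix a maximal family of disjoint pairs of mirror images. We call these pairs
\emph{couples} and the remaining branches \emph{single}.

\begin{lemma}\label{lem:parallel}
From complete sets of flips $L(B)$ of the branches of a network $A$, we can construct a complete set
of flips $L(A)$ with
\begin{equation}\label{eq:network}
|L(A)|\le\prod_{\text{single }B}|L(B)|\cdot\prod_{\text{couples }\{B,B'\}}
\left(1+\binom{|L(B)|+1}{2}\right).
\end{equation}
\end{lemma}

\begin{proof}
A flip $\tau$ sends each branch to itself or to a mirror image. We first conjugate $\tau$ so that it
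preserves every couple. Order the couples, and let $\{B,B'\}$ be the first one not preserved, say
$\tau B=B''\notin\{B,B'\}$. Then $B''$ is in no earlier couple. Both $B'$ and $B''$ are mirror images
of $B$, so some involution $\pi\in\Aut(A)$ exchanges their inner vertices and fixes everything else.
The flip $\pi\tau\pi$ preserves $\{B,B'\}$ and all earlier couples, and we repeat. In the end $\tau$
permutes the single branches, and by maximality it preserves each of them.

Such flips can be chosen and conjugated independently on the single branches and on the couples. On a
single branch $B$, we choose from $L(B)$. On a couple $\{B,B'\}$ there are two possibilities.
\begin{itemize}
\item The flip exchanges $B$ and $B'$. Such flips exist, and one suffices: any two, $\tau$ and
$\tau'$, are conjugate by the map equal to the identity on $B$ and to $\tau'\tau$ on $B'$.
\item The flip preserves $B$ and $B'$. Then $B$ has a flip, so we can identify $B$ with $B'$ by an
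isomorphism fixing the terminals. Up to conjugacy, we choose an unordered pair of elements of $L(B)$,
possibly equal.\qedhere
\end{itemize}
\end{proof}

The factor of a couple in~\eqref{eq:network} equals $1$ if $L(B)$ is empty. Otherwise it is at most
$\max(2,|L(B)|^2)$, and $B$ has at least two inner vertices and at least three edges.

\section{The Algorithm}\label{sec:algorithm}

\heading{Listing Flips.}
We compute complete sets of flips recursively. For a network $A$, we compute $L(B)$ for its branches
and apply Lemma~\ref{lem:parallel}.

For a branch $B$, let $X$ be the frame of Lemma~\ref{lem:frame}(b). We view its torso $S$ as a network
with terminals $u$, $v$. Let $\Sigma\le\Aut(S)$ be the group induced on $X$ by $\Aut(B)$. We choose a
set $R(B)$ of flips of $S$ lying in $\Sigma$ that meets every $\Sigma$-conjugacy class of such flips.
This choice is specified in Sections~\ref{sec:planar} and~\ref{sec:meta}. We compute $L(B^+_p)$ for
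the edges $p$ of $S$; these networks have fewer vertices than $B$. For each $\rho\in R(B)$, we apply
Lemma~\ref{lem:glue} to $B^+$ and $\Delta=\{1,\rho\}$, and put the resulting involutions into $L(B)$.

Every flip of $B$ is conjugate to one inducing an element of $R(B)$, so $L(B)$ is complete. The piece
of $uv$ has exactly one flip, and therefore
\begin{equation}\label{eq:branch}
|L(B)|\le|R(B)|\prod_{p\in E(S)\setminus\{uv\}}\max\bigl(1,|L(B^+_p)|\bigr).
\end{equation}

\heading{Listing Groups.}
Given $G$ and $H$, let $k=v(G)/v(H)$. We reject unless $k$ is an integer and $e(G)=k\,e(H)$.
\begin{enumerate}
\item Compute the frame $X$ of Lemma~\ref{lem:frame}(a) and its torso $S$. Reject if some piece has
more than $2v(H)$ vertices outside $X$ or more than $2e(H)$ edges.
\item Compute $L(G_p)$ for all edges $p$ of $S$.
\item For each semiregular $\Delta\le\Aut(S)$ of order $k$ whose elements are extendable, construct
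the groups of Lemma~\ref{lem:glue}.
\item Accept if $H$ is a quotient by one of these groups, using the plain test or the list test.
\end{enumerate}

\heading{Correctness.}
A semiregular group $\Gamma$ of order $k$ preserves $X$ and acts faithfully on it. Every piece has at
least $k/2$ images under $\Gamma$, so if such a group exists, Step~1 does not reject. By
Lemma~\ref{lem:glue}, a conjugate of $\Gamma$ is constructed in Step~3. Hence the answer is correct.

\heading{Cost.}
For a given $\Delta$, Step~3 constructs $\prod_i|L(G_{p_i})|$ groups. The edges $p_i$ lie in different
orbits of size $k/2$, so
\begin{equation}\label{eq:budget}
\sum_i n(G_{p_i})\le 2v(H)\qquad\text{and}\qquad\sum_i e(G_{p_i})\le 2e(H).
\end{equation}
The recursion meets at most $v(G)$ branches, since each has an inner vertex in its frame and these
vertices are distinct. We need polynomially many isomorphism computations between subgraphs of the
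pieces of $G$, each with the images of at most two vertices prescribed. Given their results, testing
extendability and constructing one flip or one group take polynomial time.

\begin{lemma}\label{lem:minor}
Every torso met by the algorithm is a topological minor of $G$.
\end{lemma}

\begin{proof}
The torso of a frame of $A$ is a topological minor of $A$, because each edge $p$ is realized by a path
in $A_p$. By induction, it suffices to show that $B^+$ is a topological minor of $A$ whenever $B$ is a
branch of a piece $A_p$. So we need a path in $A$ between the terminals of $B$ that avoids its inner
vertices. If the torso is 2-connected, the other pieces provide one. Otherwise $A=G$, and $p$ is a
block or a 2-cut of a block. In the first case $A_p$ has no branch, and in the second it has at least
two.
\end{proof}

\section{Applying the Algorithm to Planar Graphs}\label{sec:planar}

Let $G$ be planar. By Lemma~\ref{lem:minor}, so is every torso $S$. If $S$ is 3-connected, its
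embedding in the sphere is unique~\cite{whitney}. An automorphism is then determined by the image of
one dart and by whether it preserves the orientation. So $\Aut(S)$ can be listed in polynomial time,
and at most two automorphisms exchange the ends of a given edge. Moreover, $\Aut(S)$ is isomorphic to
a finite subgroup of $O(3)$~\cite{mani}. Every finite subgroup of $O(3)$ is generated by at most three
elements, so all subgroups of $\Aut(S)$ can be listed in polynomial time. For $K_1$, $K_2$ and cycles,
the same conclusions are immediate.

We let $R(B)$ consist of all flips of $S$ that lie in $\Sigma$.

\begin{lemma}\label{lem:planarcount}
Every network $A$ met by the algorithm satisfies $|L(A)|\le2^{n(A)/4}$.
\end{lemma}

\begin{proof}
We use induction along the recursion. In~\eqref{eq:network}, the factor of a couple is $1$, or it is at
most $\max(2,|L(B)|^2)$ with $n(B)\ge2$. Either way it is at most $2^{2n(B)/4}$. The branches
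partition the inner vertices, so the bound follows.

In~\eqref{eq:branch}, we have $|R(B)|\le2$. Two different flips of $S$ require at least four inner
vertices, so $|R(B)|\le2^{n(S)/4}$. It remains to note that $n(B)\ge n(S)+\sum_p n(B^+_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
By Step~1 and Lemma~\ref{lem:planarcount}, every set of flips has size at most $2^{v(H)/2}$. There are
polynomially many groups $\Delta$, and by~\eqref{eq:budget} each gives at most $2^{v(H)/2}$ groups in
Step~3. Isomorphisms of planar graphs can be found in polynomial time~\cite{hw}; multiplicities and
prescribed images are encoded by the usual gadgets.

It remains to perform each test of Step~4 in polynomial time. By Negami's Theorem~\cite{negami}, a
quotient of a planar graph that has no half-edges embeds in the projective plane. Deleting the
half-edges of $G$ and doubling its edges removes all half-edges from $Q_\Gamma$, so the underlying
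simple graph of $Q_\Gamma$ is projective planar. We may reject unless the same holds for $H$, which
can be checked in polynomial time~\cite{mohar}.

The plain test is now isomorphism of projective planar graphs, which is
polynomial~\cite{lichtenstein}. For the list test, we subdivide each edge of the two underlying simple
graphs and express the multiplicities by lists at the new vertices. Isomorphism with vertex lists is
polynomial for graphs of bounded genus~\cite{kkz}.
\end{proof}

The last result is the one quoted in~\cite{source} to verify (P3). We need it only when $H$ has
half-edges and $G$ has parallel edges.

\section{Applying the Algorithm to General Classes}\label{sec:meta}

Outside planar graphs, a torso may have many flips. Property (P2) controls the large torsos. For the
small ones, we pass to a Sylow 2-subgroup.

\subsection{Flips in a 2-group}

For $t$ a power of two, a Sylow 2-subgroup $\Pi_t$ of the symmetric group on $t$ points has order
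$2^{t-1}$, and $\Pi_{2t}$ is the wreath product of $\Pi_t$ with the group of order two. So the number
$f(t)$ of its fixed-point-free involutions satisfies $f(1)=0$ and $f(2t)=f(t)^2+2^{t-1}$. We have
\begin{equation}\label{eq:f}
f(t)\le2^{(5t-4)/8}.
\end{equation}
Indeed, $f(2)=1$, $f(4)=3$ and $f(8)=17$. For $t\ge8$, induction gives
$f(2t)\le\frac54\cdot2^{5t/4-1}\le2^{(10t-4)/8}$.

\begin{lemma}\label{lem:sylow}
Let $S$ be a 3-connected simple graph with adjacent terminals $u$, $v$. A 2-group $\Pi\le\Aut(S)$
contains at most $2^{(e(S)-3)/4}$ flips.
\end{lemma}

\begin{proof}
We reveal an unknown flip $\tau\in\Pi$ in rounds. At each moment, $\tau$ is known on a
$\tau$-invariant set $W$, initially $\{u,v\}$. Let $\Pi_W$ be the pointwise stabilizer of $W$. The
flips consistent with what is known lie in one coset of $\Pi_W$, and they normalize $\Pi_W$.

In a round, pick by a fixed rule a vertex $x\in W$ with a neighbor $w\notin W$. Let $O$ be the
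$\Pi_W$-orbit of $w$. Its size $t$ is a power of two, and all its vertices are neighbors of $x$
outside $W$. The set $O'=\tau O$ is also a $\Pi_W$-orbit, and it is the same for all consistent flips.
We reveal $\tau$ on $O\cup O'$ and add these $r$ vertices to $W$. Define the \emph{cost} of the round
as $c=\frac32r+t-2$. The round has at most $2^{c/4}$ outcomes:
\begin{itemize}
\item If $O'\ne O$, then $r=2t$ and $c=4t-2$. The outcome is determined by $\tau|_O$. Since $\Pi_W$
induces at most $2^{t-1}$ permutations of $O$, there are at most $2^{t-1}$ outcomes.
\item If $O'=O$, then $r=t$ and $c=\frac52t-2$. The outcomes are fixed-point-free involutions in one
2-group of permutations of $O$, and~\eqref{eq:f} applies.
\end{itemize}

Next we bound the total cost of a run. Every vertex $y$ has a neighbor in $W$ when it enters $W$. It
gains $t$ more in each round with $y\in\{x,\tau x\}$. Hence $\deg y-3\ge\sum(t-2)$, where the sum is
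over these rounds; if there are none, this holds since $\deg y\ge3$. Summing over $y$ counts each round
twice, so $2e(S)-3v(S)\ge2\sum(t-2)$, now over all rounds. Since $\sum r=v(S)-2$, we get
$\sum c\le e(S)-3$.

Finally, choose the outcome of each round uniformly at random. Every flip in $\Pi$ is reached with
probability at least $2^{-(e(S)-3)/4}$, and the lemma follows.
\end{proof}

\subsection{Proof of The Meta-theorem}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Suppressing a vertex of degree two is a special case of the replacement in (P1). So by
Lemma~\ref{lem:minor}, every 3-connected torso $S$ belongs to $\calC$, and (P2) lists its semiregular
groups in polynomial time. In particular, it has polynomially many flips. Hence there is a constant
$s_0$, depending on $\calC$, such that $S$ has at most $2^{(e(S)-2)/5}$ flips whenever $e(S)>s_0$. Fix
$\alpha$ with $\frac15\le\alpha<\frac14$ such that $(s-3)/4\le\alpha(s-2)$ for all $s\le s_0$.

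If $S$ is a cycle, which has at most one flip, or if $e(S)>s_0$, let $R(B)$ consist of all flips in
$\Sigma$. Otherwise $S$ has bounded size. We then compute $\Sigma$ and one of its Sylow 2-subgroups by
brute force, and let $R(B)$ consist of the flips in this subgroup. By Sylow's theorem, they meet every
conjugacy class of flips in $\Sigma$. Using Lemma~\ref{lem:sylow} in the last case, we always have
$|R(B)|\le2^{\alpha(e(S)-2)}$.

We claim that $|L(A)|\le2^{\alpha(e(A)-1)}$ for every network $A$ met by the algorithm.
In~\eqref{eq:branch}, this follows by induction from
\[
e(B)-1\ge e(S)-2+\sum_{p\ne uv}\bigl(e(B^+_p)-1\bigr).
\]
In~\eqref{eq:network}, the factor of a couple is $1$, or it is at most $\max(2,|L(B)|^2)$ with
$e(B)\ge3$. As $\alpha\ge\frac15$, it is at most $2^{\alpha(2e(B)-1)}$. So each factor is at most
$2^{\alpha(m-1)}$, where $m$ is the number of edges of its one or two branches. Multiplying gives the
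claim. If $A$ has no branches, then $|L(A)|=1$.

By Step~1 and~\eqref{eq:budget}, the algorithm constructs $\calO^*(2^{2\alpha e(H)})$ flips and groups.
Only the plain test is used, so every isomorphism computation concerns connected graphs with at most
$2e(H)$ edges. These can be encoded by simple graphs with $\calO(e(H)+1)$ vertices. Babai and
Luks~\cite{bl} compute a canonical labeling of any $n$-vertex graph in time $\exp(n^{1/2+o(1)})$, so
each computation takes time $2^{o(e(H))}$. Since $2\alpha<\frac12$, the total time is
$\calO^*(2^{e(H)/2})$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

\heading{Half-edges and Parallel Edges.}
Steps 1 to 3 work for all inputs. In the case left out of Theorem~\ref{thm:meta}, only Step~4 changes:
it needs the list test. The bound $\calO^*(2^{e(H)/2})$ therefore holds in this case too whenever the
list test is polynomial for quotients of graphs in $\calC$, as it is for planar graphs.

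\heading{Limits of Listing.}
Listing cannot give a polynomial-time algorithm. Take a prism with $\ell\ge4$ rungs and replace each
rung by two paths of length three. The reflection exchanging the two $\ell$-cycles can exchange or
preserve the two paths of each rung independently. This gives at least $2^\ell/(2\ell)$ non-isomorphic
quotients with $3\ell$ vertices. Our proof thus leaves open the following question of~\cite{source}.

\begin{problem}
Is there a polynomial-time algorithm for \rcover\ when $G$ is planar?
\end{problem}

\end{document}
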